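\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Id}{Id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathrm{II}_{2,26}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\MK}{\mathcal{M}_{\mathrm{K}3^{[n]},2d}^{\gamma}}

\begin{document}

\title[Moduli of HK varieties and sums of five squares]{Kodaira dimension of moduli spaces of hyperk\"ahler varieties via sums of five squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

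\begin{abstract}
Barros--Beri--Brakkee--Flapan proved, for almost all $n$, that the moduli spaces of hyperk\"ahler varieties of K$3^{[n]}$ type with a polarization of degree $2d$ and divisibility $\gamma\geq3$ are of general type once $d$ passes a bound quadratic in $\gamma$ and $n$, up to one possible exceptional degree. We give a short proof of a stronger statement: for every $n$, all components are of general type when $d\geq 257\gamma^2$. The lattice embeddings behind the result all come from one formula and Mordell's theorem that a positive binary form is a sum of five squares.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hyperk\"ahler varieties are the simply connected complex projective manifolds whose holomorphic $2$-forms are the multiples of one symplectic form. In dimension two they are the projective K3 surfaces. The moduli space of polarized K3 surfaces of degree $2d$ is unirational for several small values of $d$, and it is of general type for $d>61$ by a theorem of Gritsenko--Hulek--Sankaran \cite{GHS07}.

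This paper concerns varieties of K$3^{[n]}$ type, $n\geq2$, that is, those which deform to the Hilbert scheme of $n$ points on a K3 surface. For such a variety $X$, the Beauville--Bogomolov--Fujiki form makes $H^2(X,\Z)$ isometric to
\begin{equation}\label{eq:Lambda}
\Lambda=U^{\oplus3}\oplus E_8(-1)^{\oplus2}\oplus\Z\ell,\qquad (\ell,\ell)=-2(n-1).
\end{equation}
A primitive ample class $h\in\Lambda$ has a degree $2d=(h,h)$ and a divisibility $\gamma>0$, defined by $(h,\Lambda)=\gamma\Z$. Polarized varieties with these invariants have a $20$-dimensional quasi-projective moduli space $\MK$, possibly reducible, see \cite{Vie95}. Some of these spaces are unirational \cite{BD85,BLM+21}. General type results were obtained for $(n,\gamma)=(2,1)$ in \cite{GHS10}, and for higher dimension and divisibility by Barros--Beri--Brakkee--Flapan \cite{BBBF22}.

\subsection{Main Results}

Our aim is a simpler proof of the main theorem of \cite{BBBF22}. The argument also gives a bound that does not grow with the dimension.

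\begin{theorem}\label{thm:main}
Let $\gamma\geq3$ and suppose that $\MK$ is non-empty. All of its components are of general type if
\[
d\geq257\gamma^2.
\]
The same conclusion holds if $n-1\geq257\gamma^2$, or if $d(n-1)\geq(300\gamma)^2$.
\end{theorem}

For $n\geq6$ we have $6(n+3)^2\geq486>257$, which gives:

\begin{corollary}\label{cor:BBBF}
If $\gamma\geq3$, $n\geq6$ and $d\geq6\gamma^2\bigl(n+3+\sqrt{2(n-1)}\bigr)^2$, then each component of $\MK$ is of general type.
\end{corollary}

This is \cite[Theorem 1.3]{BBBF22}, except that the statement there omits $n=11,13$ and allows one exceptional value of $d$ for infinitely many $n$.

\begin{example}
For $(n,\gamma)=(26,5)$, Theorem \ref{thm:main} applies from $d=6425$ on, while the bound of Corollary \ref{cor:BBBF} is $d\geq195169$. A computation adapted to a given component can do better than either: \cite[Example 1.5]{BBBF22} reaches $d\geq225$ in this case.
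\end{example}

The separate results of \cite{BBBF22} on divisibility $1$ and $2$ and on OG10 type are not discussed here.

\subsection{Relation to existing literature}

The closest earlier work is \cite{BBBF22}. Like that paper, we follow the method of \cite{GHS07}. The orthogonal complement of $h$ in $\Lambda$ has the shape
\begin{equation}\label{eq:LQ}
L_Q=U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus Q(-1),
\end{equation}
with $Q$ even and positive definite of rank two. One has to embed $Q$ in $E_8$ so that between $2$ and $14$ roots are orthogonal to it. For $\gamma\geq3$ this reduction is due to \cite[Section 3]{BBBF22}. Section \ref{sec:monodromy} gives short proofs of the parts we need, so that no result of \cite{BBBF22} is assumed.

The main difference lies in the embeddings. In \cite[Section 4]{BBBF22} they are built from Halter-Koch's results on sums of three distinct or positive coprime squares \cite{HK82} and from small solutions of a linear Diophantine equation \cite{BFRT89}. Primitivity and the number of roots are then checked in six cases, and the exceptions in \cite{HK82} lead to those in the theorem. We need none of these steps. We also replace the tables of lattices \cite{CS88}, used in \cite{BBBF22} to control the ramification divisor, by a brief induction.

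Ma \cite[Theorem 1.3]{Ma18} proved that in dimension at least $9$ only finitely many even lattices have a stable orthogonal modular variety that is not of general type. This already shows that the last condition of Theorem \ref{thm:main} is sufficient with some constant in place of $300$. His proof uses additive liftings and estimates of Hirzebruch--Mumford volumes, and ours is independent of it.

\subsection{Ideas of the proof}

Regard $Q$ as a binary form $Q(X,Y)$. We choose integers $0<p<q$ such that $Q-(p^2+2q^2)Y^2$ is still positive definite, but only just. By Mordell's theorem \cite{Mor30}, this remainder is a sum of five squares of integral linear forms $\lambda_i$. The identity
\[
Q=\lambda_1^2+\dots+\lambda_5^2+(pY)^2+(qY)^2+(qY)^2
\]
defines an embedding of $Q$ in $D_8\subset E_8$. Since the remainder is nearly degenerate, a root orthogonal to $Q$ is either $\pm(e_7-e_8)$ or supported on the first five coordinates. Roots of the second kind lie in a three-dimensional space, so there are at most $12$ of them, whatever the $\lambda_i$ are. The total is at most $2+12=14$, exactly what the method allows.

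The device of excluding roots by making some coordinates large is not new. Versions of it occur in \cite[Section 4]{TVA19} and in the treatment of K$3^{[2]}$ and OG10 type in \cite[Sections 7 and 8]{BBBF22}. Our contribution is to combine it with Mordell's theorem, so that a dimension count takes care of all remaining roots.

\section{Preliminaries}

\subsection{Lattices}\label{ssec:lattices}

Lattices and sublattices are integral and non-degenerate. We write $L^\vee$ for the dual of $L$ and $D(L)=L^\vee/L$, a group of order $|\det L|$. The stable orthogonal group $\Ot(L)$ consists of the isometries acting trivially on $D(L)$. The reflection in a non-isotropic vector $r$ is denoted $\sigma_r$.

For a sublattice $L\subset M$, orthogonal projection defines a map $M^\vee\to L^\vee$, namely restriction of linear forms. It is surjective if $L$ is primitive, since $L$ is then a direct summand of the group $M$. Whether or not $L$ is primitive, we may extend $g\in\Ot(L)$ to an isometry $\widetilde g$ of $M\otimes\Q$ by the identity on $L^\perp$. If $y\in M^\vee$ projects to $x\in L^\vee$, then $\widetilde gy-y=gx-x\in L$. This gives the well-known inclusion
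\begin{equation}\label{eq:extend}
\Ot(L)\hookrightarrow\Ot(M),\qquad g\mapsto\widetilde g.
\end{equation}

\begin{theorem}[Eichler's criterion, see {\cite[Lemma 3.3]{GHS11}}]\label{thm:Eichler}
Let $M$ be an even lattice containing $U^{\oplus2}$, and let $h,h'\in M$ be primitive vectors with the same square and the same divisibility $\gamma$. If $h/\gamma\equiv h'/\gamma\bmod M$, then some isometry of $M$ maps $h$ to $h'$.
\end{theorem}

For a positive definite lattice $N$ of rank $k$, let $\min N$ be the least square of a non-zero vector. Then $\min N\leq c_k(\det N)^{1/k}$, where $c_k$ is Hermite's constant. For $k=1,\dots,7$ the values of $c_k^k$ are $1,\frac43,2,4,8,\frac{64}3,64$, see \cite{Bli35} and \cite[Chapter 1]{CS93}. In particular,
\begin{equation}\label{eq:Hermite}
\min N<2(\det N)^{1/k}\qquad\text{for }1\leq k\leq7.
\end{equation}

We use the standard model of $E_8$ in Euclidean space $\Q^8$, with orthonormal basis $e_1,\dots,e_8$. It is generated by $\frac12(1,\dots,1)$ and the lattice $D_8$ of vectors in $\Z^8$ of even square. Its roots, the vectors of square $2$, are the \emph{integral} roots $\pm e_i\pm e_j$ with $i\neq j$ and the \emph{fractional} roots $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. In the even unimodular lattice
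\[
\II=U^{\oplus2}\oplus E_8(-1)^{\oplus3}
\]
a root means a vector of square $-2$. In either lattice, $R(N)$ is the set of roots in a sublattice $N$.

\subsection{Modular forms and the low-weight cusp form trick}

Let $L$ be an even lattice of signature $(2,20)$. Choose a component $\Omega(L)$ of
\[
\{[Z]\in\mathbb{P}(L\otimes\CC)\mid (Z,Z)=0,\ (Z,\overline Z)>0\},
\]
and let $\Omega^\bullet(L)$ be the affine cone over it. Let $O^+(L)$ and $\Ot^+(L)$ be the stabilizers of this component in $O(L)$ and $\Ot(L)$, and put
\[
\mathcal{F}_L=\Omega(L)\big/\Ot^+(L).
\]
A modular form of weight $k$ and character $\det$ for $\Ot^+(L)$ is a holomorphic function $F$ on $\Omega^\bullet(L)$, homogeneous of degree $-k$, with $F\circ g=\det(g)F$ for all $g\in\Ot^+(L)$. It is a cusp form if it vanishes at every rational boundary component.

By \cite[Corollary 2.13]{GHS07}, the components of the ramification divisor of $\Omega(L)\to\mathcal{F}_L$ are the divisors
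\begin{equation}\label{eq:ram}
\mathcal{D}_r=\{[Z]\in\Omega(L)\mid(Z,r)=0\},
\end{equation}
where $r\in L$, $(r,r)<0$, and one of $\pm\sigma_r$ lies in $\Ot^+(L)$.

\begin{theorem}[{\cite[Theorem 1.1]{GHS07}, \cite[Proposition 1.1 and Theorem 1.2]{Ma24}}]\label{thm:lowweight}
Assume that $D(L)$ is not isomorphic to $\Z/8\oplus(\Z/2)^{\oplus j}$ or $(\Z/4)^{\oplus2}\oplus(\Z/2)^{\oplus j}$ for any $j\geq0$. If $\Ot^+(L)$ has a non-zero cusp form of weight less than $20$ and character $\det$ that vanishes on the ramification divisor, then $\mathcal{F}_L$ is of general type.
\end{theorem}

The assumption on $D(L)$ is Ma's sufficient condition for the absence of irregular cusps.

\subsection{The Borcherds form and its quasi-pullback}

Borcherds \cite{Bor95} constructed a modular form $\Phi_{12}$ of weight $12$ and character $\det$ for $O^+(\II)$. Its divisor consists of the hyperplanes orthogonal to the roots, each with multiplicity one. For $L\subset\II$ with orthogonal complement $K$, the \emph{quasi-pullback} of $\Phi_{12}$ is
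\[
F_L(Z)=\left.\frac{\Phi_{12}(Z)}{\prod_{\beta\in R(K)/\pm1}(Z,\beta)}\right|_{\Omega^\bullet(L)},
\]
where the product contains one root from each pair $\pm\beta$. The denominator removes exactly the hyperplanes that contain $\Omega^\bullet(L)$. Thus $F_L$ is holomorphic and non-zero, and
\begin{equation}\label{eq:zeros}
F_L(Z)=0\quad\text{whenever $(Z,\alpha)=0$ for a root $\alpha\in\II\setminus K$.}
\end{equation}

\begin{theorem}[{\cite{BKPS98}, \cite[Theorem 8.2 and Corollary 8.12]{GHS13}}]\label{thm:qp}
The function $F_L$ is a modular form of weight $12+\frac12|R(K)|$ and character $\det$ for $\Ot^+(L)$. It is a cusp form if $R(K)\neq\emptyset$.
\end{theorem}

\begin{remark}
The theorem is usually stated for primitive $L$, and the general case follows at once. Indeed, the saturation $L'$ of $L$ has the same domain, rational boundary components, complement and quasi-pullback as $L$, and $\Ot^+(L)\subset\Ot^+(L')$ by \eqref{eq:extend}. Our embeddings therefore need not be primitive. Overlattices are used in a similar way in \cite{Ma18}.
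\end{remark}

\subsection{Monodromy groups and moduli spaces}

From the Torelli theorem and Markman's description of the monodromy group we need the following.

\begin{theorem}[{\cite{Ver13}, \cite[Theorem 8.4 and Section 9]{Mar11}}]\label{thm:Torelli}
Let $Y$ be an irreducible component of $\MK$. There is a primitive $h\in\Lambda$ of square $2d$ and divisibility $\gamma$, with orthogonal complement $\Lambda_h$, such that $Y$ is isomorphic to a Zariski open subset of $\Omega(\Lambda_h)/\Gamma$. Here $\Gamma\subset O^+(\Lambda_h)$ has finite index, and each of its elements is the restriction of an isometry of $\Lambda$ that fixes $h$ and acts on $D(\Lambda)$ as $\pm\Id$.
\end{theorem}

\subsection{Sums of squares}

The next theorem goes back to Mordell \cite{Mor30}, whose original argument was completed in \cite{Sch13}. We include a proof along standard lines.

\begin{theorem}[Mordell]\label{thm:Mordell}
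Every positive definite lattice $P$ of rank two, even or odd, embeds in the Euclidean lattice $I=\Z^5$.
\end{theorem}

\begin{proof}
A positive definite rational quadratic form in at least four variables represents every positive rational number \cite[Chapter IV, Section 3.2]{Ser73}. Take an orthogonal basis of $P\otimes\Q$, and apply this fact first to $\Q^5$ and then to the complement of the vector found. This embeds $P$ in $\Q^5$.

For a subgroup $S\subset\Q^5$ put $S^\sharp=\{x\in\Q^5\mid(x,S)\subset\Z\}$, and consider
\[
M=P+(I\cap P^\sharp).
\]
The group $I+P$ is free of rank five and $(I+P)^\sharp=I\cap P^\sharp$, so $(I\cap P^\sharp)^\sharp=I+P$. Since $P\subset P^\sharp$, we obtain
\[
M^\sharp=P^\sharp\cap(I+P)=(P^\sharp\cap I)+P=M.
\]
Hence $M$ is a unimodular lattice of rank five containing $P$. By \eqref{eq:Hermite} it has a vector of square $1$, which splits off with unimodular complement. Repeating this step gives $M\cong\Z^5$.
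\end{proof}

\section{Monodromy, period lattices, and ramification}\label{sec:monodromy}

Let $\Lambda$ be as in \eqref{eq:Lambda}, and let $h\in\Lambda$ be primitive of square $2d>0$ and divisibility $\gamma$. The first two lemmas identify the group and the lattice; compare \cite[Section 3]{BBBF22} and \cite[Section 3]{GHS10}.

\begin{lemma}\label{lem:monodromy}
Assume $\gamma\geq3$. If $g\in O(\Lambda)$ fixes $h$ and acts on $D(\Lambda)$ as $\pm\Id$, then $g|_{\Lambda_h}\in\Ot(\Lambda_h)$.
\end{lemma}

\begin{proof}
The class of $h/\gamma$ in $D(\Lambda)$ has order $\gamma\geq3$ and is fixed by $g$, so the sign is $+$. As $\Lambda_h$ is primitive, any $x\in\Lambda_h^\vee$ is the projection of some $y\in\Lambda^\vee$. Then $y-x\in\Q h$, and hence $gx-x=gy-y\in\Lambda\cap h^\perp=\Lambda_h$.
\end{proof}

\begin{lemma}\label{lem:Q}
In the notation of \eqref{eq:LQ} we have $\Lambda_h\cong L_Q$, for an even positive definite lattice $Q$ of rank two with
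\[
\det Q=\frac{4d(n-1)}{\gamma^2}\qquad\text{and}\qquad\min Q\leq2\min\{d,n-1\}.
\]
\end{lemma}

\begin{proof}
Since $h/\gamma\in\Lambda^\vee$, we can write $h=\gamma x+a\ell$ with $x$ in the unimodular summand of \eqref{eq:Lambda} and $b=2a(n-1)/\gamma\in\Z$. Primitivity gives $\gcd(a,\gamma)=1$. Put $2t=(x,x)$, so that $d=\gamma^2t-(n-1)a^2$.

Let $e,f$ be the standard basis of one copy of $U$. By Theorem \ref{thm:Eichler} we may replace $h$ by $\gamma(e+tf)+a\ell$. The complement of this vector in $U\oplus\Z\ell$ has basis $\ell+bf$, $e-tf$. Thus $\Lambda_h\cong L_Q$ with
\[
Q=\begin{pmatrix}2(n-1)&-b\\-b&2t\end{pmatrix}.
\]
Its determinant is $4(n-1)t-b^2=4d(n-1)/\gamma^2$, and the vectors with coordinates $(1,0)$ and $(a,\gamma)$ have squares $2(n-1)$ and $2d$.
\end{proof}

To handle the ramification divisor we look, as in \cite{GHS07,BBBF22}, for an additional root orthogonal to each of its components. It is supplied by the following fact about $2$-elementary lattices of small rank, which we prove without using their classification.

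\begin{lemma}\label{lem:involution}
Let $\iota\in O(\II)$ satisfy $\iota^2=\Id$. If $N=\{x\in\II\mid\iota x=-x\}$ is negative definite of rank $k\leq7$, then $R(N)$ spans $N\otimes\Q$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Since $N$ is primitive and $\II$ is unimodular, every element of $N^\vee$ is the projection $\frac12(y-\iota y)$ of some $y\in\II$. Hence $2N^\vee\subset N$ and $|\det N|\leq2^k$. Now \eqref{eq:Hermite} gives $\min N(-1)<4$, so the even lattice $N$ contains a root $\alpha$. The isometry $\iota\sigma_\alpha$ has square $\Id$ and anti-invariant lattice $N\cap\alpha^\perp$, to which the induction hypothesis applies.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $Q\subset E_8$ be a sublattice of rank two, not necessarily primitive. If $\det Q>16$ and $2\leq|R(Q^\perp)|\leq14$, then $\mathcal{F}_{L_Q}$ is of general type.
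\end{proposition}

\begin{proof}
The inclusion $Q\subset E_8$ embeds $L=L_Q$ in $\II$, with negative definite complement $K=Q^\perp(-1)$ of rank six. By Theorem \ref{thm:qp}, $F_L$ is a non-zero cusp form of weight at most $19$. The group $D(L)$ is generated by two elements and has order greater than $16$, so it is not among those excluded in Theorem \ref{thm:lowweight}. It remains to see that $F_L$ vanishes on each divisor $\mathcal{D}_r$ in \eqref{eq:ram}.

Let $g=s\sigma_r\in\Ot^+(L)$ with $s=\pm1$, and let $\widetilde g\in O(\II)$ be its extension \eqref{eq:extend}. The involution $\iota=s\widetilde g$ acts as $\sigma_r$ on $L$ and as $s\Id$ on $K$. Its $(-1)$-eigenspace is therefore $\Q r$ or $\Q r\oplus(K\otimes\Q)$, which is negative definite of dimension $1$ or $7$. By Lemma \ref{lem:involution} this space is spanned by roots, so it contains a root $\alpha=cr+\kappa$ with $c\neq0$ and $\kappa\in K\otimes\Q$. Then $\alpha\notin K$, and $(Z,\alpha)=c(Z,r)=0$ for $[Z]\in\mathcal{D}_r$. By \eqref{eq:zeros}, $F_L$ vanishes on $\mathcal{D}_r$.
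\end{proof}

\section{Kodaira dimension for divisibility at least 3}

\subsection{Rank two embeddings and root counting}

We first choose the last three coordinates of the embedding.

\begin{lemma}\label{lem:pq}
For every real number $\delta>513$ there are integers $0<p<q$ such that $\varepsilon=\delta-p^2-2q^2$ satisfies $0<5\varepsilon<p^2$.
\end{lemma}

\begin{proof}
Let $q$ be the largest integer with $\delta-2q^2>121$. As $513=121+2\cdot14^2$, we have $q\geq14$. Maximality of $q$ gives
\[
11^2<\delta-2q^2\leq123+4q<q^2.
\]
Let $p$ be the largest integer with $p^2<\delta-2q^2$. Then $11\leq p<q$ and $0<\varepsilon\leq2p+1$. Finally, $5(2p+1)<p^2$ because $p\geq11$.
\end{proof}

\begin{proposition}\label{prop:embedding}
Let $Q$ be an even positive definite lattice of rank two with $\det Q>513\min Q$. Then $Q$ has an embedding in $E_8$ with $2\leq|R(Q^\perp)|\leq14$.
\end{proposition}

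\begin{proof}
Complete a shortest non-zero vector of $Q$ to a basis, with Gram matrix $\left(\begin{smallmatrix}A&B\\B&C\end{smallmatrix}\right)$ and $A=\min Q$. Take $p,q,\varepsilon$ as in Lemma \ref{lem:pq} for
\[
\delta=\frac{\det Q}{A}=C-\frac{B^2}{A}.
\]
The integral matrix
\[
\begin{pmatrix}A&B\\B&C-p^2-2q^2\end{pmatrix}
\]
has determinant $A\varepsilon>0$, so it is positive definite. By Theorem \ref{thm:Mordell} it is the Gram matrix of two linearly independent vectors $x_1,x_2\in\Z^5$. Put
\begin{equation}\label{eq:embedding}
v_1=(x_1,0,0,0),\qquad v_2=(x_2,p,q,q).
\end{equation}
These vectors of $\Z^8$ have the Gram matrix of $Q$. Their squares are even, so they define an embedding $Q\hookrightarrow D_8\subset E_8$. The plane they span contains
\[
w=v_2-\frac BAv_1=(u,p,q,q),\qquad\text{where }u=x_2-\frac BAx_1\text{ and }(u,u)=\varepsilon.
\]

Write a root of $E_8$ as $\alpha=(\alpha',\alpha'')$ with $\alpha'\in\Q^5$ and $\alpha''=(\alpha_6,\alpha_7,\alpha_8)$. Suppose first that $\alpha'$ and $\alpha''$ are both non-zero. The number $|p\alpha_6+q\alpha_7+q\alpha_8|$ equals $p$ or $q$ if $\alpha$ is integral, and $\frac p2$ or $q\pm\frac p2$ if $\alpha$ is fractional. As $p<q$, it is at least $\frac p2$. On the other hand, $(\alpha',\alpha')$ is $1$ or $\frac54$, so the Cauchy--Schwarz inequality gives
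\[
|(\alpha',u)|\leq\frac{\sqrt{5\varepsilon}}2<\frac p2.
\]
Hence $(\alpha,w)\neq0$. Every root in $Q^\perp$ therefore has $\alpha'=0$ or $\alpha''=0$.

Since $0<p<q$, the roots in $Q^\perp$ with $\alpha'=0$ are exactly $\pm(e_7-e_8)$. Those with $\alpha''=0$ are the roots lying in the three-dimensional space $\{x_1,x_2\}^\perp\subset\Q^5$. They form a simply laced root system of rank at most three, which is either empty or one of $A_1$, $2A_1$, $3A_1$, $A_2$, $A_1+A_2$, $A_3$. Such a system has at most $12$ elements, and so $2\leq|R(Q^\perp)|\leq14$.
\end{proof}

\begin{example}
Take $(n,d,\gamma)=(26,6425,5)$ and $a=1$ in the proof of Lemma \ref{lem:Q}. Then $(A,B,C)=(50,-10,516)$ and $\delta=514$, so $(p,q,\varepsilon)=(11,14,1)$. One choice for \eqref{eq:embedding} is
\[
v_1=(3,3,4,4,0,0,0,0),\qquad v_2=(-1,-1,-1,0,0,11,14,14).
\]
The orthogonal roots are $\pm(e_1-e_2)$ and $\pm(e_7-e_8)$, and the resulting cusp form has weight $14$.
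\end{example}

\subsection{General type results}

The two propositions now give a statement that involves only the lattice $Q$.

\begin{theorem}\label{thm:lattice}
Let $Q$ be an even positive definite lattice of rank two. If $\det Q>513\min Q$, then $\mathcal{F}_{L_Q}$ is of general type.
\end{theorem}

\begin{proof}
The hypothesis implies $\det Q>16$. Apply Proposition \ref{prop:criterion} to the embedding of Proposition \ref{prop:embedding}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ be a component of $\MK$, take $h$ and $\Gamma$ as in Theorem \ref{thm:Torelli}, and take $Q$ as in Lemma \ref{lem:Q}. By Lemma \ref{lem:monodromy}, $\Gamma$ is a finite index subgroup of $\Ot^+(\Lambda_h)$. Hence there is a dominant, generically finite map $Y\to\mathcal{F}_{L_Q}$, and $Y$ is of general type if $\mathcal{F}_{L_Q}$ is.

Lemma \ref{lem:Q} and the bound $\min Q\leq\sqrt{\frac43\det Q}$ from Section \ref{ssec:lattices} give
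\[
\frac{\det Q}{\min Q}\geq\max\left\{\frac{2d}{\gamma^2},\ \frac{2(n-1)}{\gamma^2},\ \frac{\sqrt{3d(n-1)}}{\gamma}\right\}.
\]
Under any of the three hypotheses the right-hand side is at least $514$, since $2\cdot257=514$ and $300\sqrt3>514$. Theorem \ref{thm:lattice} completes the proof.
\end{proof}

\end{document}
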